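\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A maximum principle proof of the normal contraction property for
non-bilinear Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brigati and Hartarsky \cite{BH} showed that a non-bilinear Dirichlet form $\E$
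satisfies $\E(\phi\circ f)\le\E(f)$ for every $f$ and every normal contraction
$\phi$ exactly when it is symmetric. We give a short proof, starting from the
definition. We truncate $f$ at height $s$ and let $s$ grow. By a maximum
principle, the regularised energy of the truncation increases at least as fast
as that of its image under $\phi$. The contraction $\phi$ is neither
approximated nor decomposed, and only textbook facts on convex functionals are
quoted. Without symmetry, the same argument gives the contraction inequality of
B\'enilan and Picard.
\end{abstract}

\section{Introduction}
\subsection{Setting}
Let $(X,m)$ be a $\sigma$-finite measure space. We write $\Ltwo$ for the real
space $\Ltwo(X,m)$, with norm $\|\cdot\|$ and scalar product
$\langle\cdot,\cdot\rangle$. Relations between functions on $X$ are meant
$m$-almost everywhere, and $\vee,\wedge$ stand for maximum and minimum.

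Throughout, $\E:\Ltwo\to[0,\infty]$ is convex and lower semicontinuous, with
nonempty domain $D(\E)=\{\E<\infty\}$. Its gradient flow $(T_t)_{t\ge0}$ solves
\[
\partial_tT_tf\in-\partial\E(T_tf),\qquad T_0f=f.
\]
We do not require $D(\E)$ to be dense. If $f\notin\overline{D(\E)}$ and $t>0$,
then $T_tf$ means the flow started from the projection of $f$ onto
$\overline{D(\E)}$. Following Cipriani and Grillo \cite{CG}, and in the
terminology of \cite{BH}, we call $\E$ a \emph{non-bilinear Dirichlet form} if,
for all $t\ge0$ and $f,g\in\Ltwo$,
\begin{equation}\label{eq:markov}
f\le g\ \Longrightarrow\ T_tf\le T_tg,
\qquad\text{and}\qquad
\|T_tf-T_tg\|_\infty\le\|f-g\|_\infty.
\end{equation}

Let $\Phi$ be the set of \emph{normal contractions}, that is, of $1$-Lipschitz
maps $\R\to\R$ fixing $0$. A functional $\G$ on $\Ltwo$ has the \emph{normal
contraction property} if
\[
\G(\phi\circ f)\le\G(f),\qquad\forall\phi\in\Phi,\quad\forall f\in\Ltwo,
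\]
and it is \emph{symmetric} if $\G(-f)=\G(f)$ for all $f\in\Ltwo$.

\subsection{Background}
\subsubsection{Bilinear setting}
For quadratic forms, the normal contraction property goes back to Beurling and
Deny \cite{BD}. The textbook proofs regularise the form by means of its
resolvent and represent the result through a positive symmetric kernel, see
\cite[Theorem 1.4.1]{FOT} and \cite[Theorem I.4.12]{MR}. We borrow the
regularisation from these proofs. The kernel representation relies on linearity
and has to be replaced.

\subsubsection{Non-bilinear setting}
We know of two routes to the normal contraction property for symmetric
non-bilinear Dirichlet forms.

Brigati and Hartarsky \cite{BH} first turn \eqref{eq:markov} into two families
of inequalities for $\E$, using results of Cipriani and Grillo \cite{CG} and
Barth\'elemy \cite{Ba}. With these they treat three classes of piecewise linear
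contractions having at most two corners. Finally, they prove that compositions
of such maps are dense in $\Phi$. Puchert \cite[Section 3]{Pu} extended this
argument and supplied the finiteness of certain terms which are cancelled in it.

The second route starts from the inequality
\begin{equation}\label{eq:BP}
\E(u-p\circ(u-v))+\E(v+p\circ(u-v))\le\E(u)+\E(v)
\end{equation}
for $u,v\in\Ltwo$ and non-decreasing $p\in\Phi$, which is tied to the theory of
completely accretive operators \cite{BC}. It characterises non-bilinear
Dirichlet forms, by B\'enilan and Picard \cite[Th\'eor\`eme 2.1]{BP} and Claus
\cite[Theorem 2.39]{Cl} (for these two sources we rely on the accounts in
\cite{BH,Pu}). Puchert \cite[Theorem 1]{Pu} noticed that the substitution
$u=h+f$, $v=h-f$, $\phi(x)=x-p(2x)$ rewrites \eqref{eq:BP} as
\begin{equation}\label{eq:Pu}
\E(h+\phi\circ f)+\E(h-\phi\circ f)\le\E(h+f)+\E(h-f)
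\end{equation}
for $f,h\in\Ltwo$ and $\phi\in\Phi$. For symmetric $\E$, the case $h=0$ is the
normal contraction property. This deduction is immediate, but it leaves all the
work to the proof of \eqref{eq:BP}. A systematic account of these criteria is
given by Brigati and Dello Schiavo \cite{BDS}.

\subsection{Main results}
Our purpose is to prove the following directly.

\begin{thm}[{\cite[Theorem 1.2]{BH}}]\label{th:main}
A non-bilinear Dirichlet form $\E$ has the normal contraction property if and
only if $\E(-f)\le\E(f)$ for every $f\in\Ltwo$.
\end{thm}

We work with the Moreau envelopes
\begin{equation}\label{eq:moreau}
\E_\lambda(u)=\min_{w\in\Ltwo}\Big(\E(w)+\frac{\|w-u\|^2}{2\lambda}\Big),
\qquad\lambda>0,
\end{equation}
which are finite and differentiable. Let us say that a map $A:\Ltwo\to\Ltwo$
satisfies the \emph{maximum principle} if, for all $u,v\in\Ltwo$ and
$\alpha\in[0,\infty)$,
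\begin{equation}\label{eq:MP}
u-v\le\alpha\quad\Longrightarrow\quad Au\ge Av\ \text{ on }\{u-v=\alpha\}.
\end{equation}
This is a two-function version of the classical positive maximum principle for
a Markov generator $-A$. Theorem~\ref{th:main} splits into two statements.

\begin{lem}\label{lem:MP}
If $\E$ is a non-bilinear Dirichlet form, then $\nabla\E_\lambda$ satisfies the
maximum principle for every $\lambda>0$.
\end{lem}

\begin{prop}\label{prop:smooth}
Let $\G:\Ltwo\to\R$ be symmetric and Fr\'echet differentiable, with a Lipschitz
gradient satisfying the maximum principle. Then $\G$ has the normal contraction
property.
\end{prop}

Lemma~\ref{lem:MP} is a one-line consequence of the known fact that resolvents
inherit \eqref{eq:markov}. That fact belongs to the invariance theory on which
the earlier proofs also build, and we reprove it to keep the note
self-contained. Our contribution is the proof of Proposition~\ref{prop:smooth},
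a single differentiation along the truncations of $f$, which replaces all the
remaining steps of either route. It is related to the decomposition of $f$ into
horizontal layers used for \emph{local} forms in \cite[Section 3.3]{BH}, with
the maximum principle taking over the role of locality.

\subsection{Plan of the paper}
Section~\ref{sec:MP} contains the proof of Lemma~\ref{lem:MP}.
Proposition~\ref{prop:smooth} and Theorem~\ref{th:main} are proved in
Section~\ref{sec:contraction}, where we also recover \eqref{eq:BP} and
\eqref{eq:Pu}. Section~\ref{sec:future} comments on the scope of the method.

\section{The maximum principle}\label{sec:MP}
\subsection{Preliminaries}
We use two standard facts, valid in any Hilbert space. Neither involves
\eqref{eq:markov}.

Firstly, the minimum in \eqref{eq:moreau} is attained at a unique point
$J_\lambda u$, the functional $\E_\lambda$ is Fr\'echet differentiable with
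Lipschitz gradient, and
\begin{equation}\label{eq:yosida}
\nabla\E_\lambda(u)=\frac{u-J_\lambda u}{\lambda},\qquad
\lim_{\lambda\downarrow0}\E_\lambda(u)=\E(u)\in[0,\infty],
\qquad\forall u\in\Ltwo,
\end{equation}
see \cite[Propositions 2.6 and 2.11]{Br}.

Secondly, for $f\in\Ltwo$, $g\in D(\E)$ and $t>0$,
\begin{equation}\label{eq:EVI}
\|T_tf-g\|^2+2t\,\E(T_tf)\le\|f-g\|^2+2t\,\E(g).
\end{equation}
Indeed, the definition of $\partial\E$ gives
$\frac{\dd}{\dd t}\|T_tf-g\|^2\le2\E(g)-2\E(T_tf)$ for almost every $t$. One
integrates this, using that $\E(T_tf)$ is non-increasing in $t$
\cite[Th\'eor\`eme 3.2]{Br} and that projecting $f$ onto $\overline{D(\E)}$
does not increase its distance to $g$.

\subsection{Proof of Lemma~\ref{lem:MP}}
We apply Brezis's argument for invariant convex sets \cite[Chapter IV]{Br} to
pairs of functions, as Cipriani and Grillo do \cite{CG}. The one-sided set $C$
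below also appears in \cite[proof of Theorem 2]{Pu}.

\begin{proof}[Proof of Lemma~\ref{lem:MP}]
Fix $\alpha\ge0$. On the Hilbert space $\Ltwo\times\Ltwo$, let $T_t$ act
componentwise and set $F(f,g)=\E(f)+\E(g)$. The closed convex set
$C=\{(f,g):f-g\le\alpha\}$ is preserved by $T_t$, since for $(f,g)\in C$ the
two parts of \eqref{eq:markov} give
\begin{equation}\label{eq:onesided}
T_tf\le T_t(f\vee g)\le T_tg+\alpha.
\end{equation}
Let $x=(u,v)\in C$ and $y=(J_\lambda u,J_\lambda v)$. Then $y$ is the unique
minimiser of $F+\|\cdot-x\|^2/(2\lambda)$, and $F(y)<\infty$. The projection
$z$ of $y$ onto $C$ satisfies
\begin{equation}\label{eq:proj}
\|w-z\|^2+\|z-y\|^2\le\|w-y\|^2,\qquad\forall w\in C.
\end{equation}
Taking $w=T_tz$ and applying \eqref{eq:EVI} in each component, we find
\[
\|T_tz-z\|^2\le\|T_tz-y\|^2-\|z-y\|^2\le2t\big(F(y)-F(T_tz)\big).
\]
Hence $F(T_tz)\le F(y)$ and, as $F\ge0$, also $T_tz\to z$ when $t\downarrow0$.
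Lower semicontinuity yields $F(z)\le F(y)$. Moreover, $\|z-x\|\le\|y-x\|$ by
\eqref{eq:proj} with $w=x$. So $z$ is a minimiser as well, and $y=z\in C$.

Thus $J_\lambda u-J_\lambda v\le\alpha$. On $\{u-v=\alpha\}$ we conclude from
\eqref{eq:yosida} that
\[
\lambda\big(\nabla\E_\lambda(u)-\nabla\E_\lambda(v)\big)
=\alpha-(J_\lambda u-J_\lambda v)\ge0.\qedhere
\]
\end{proof}

\begin{rem}
Non-bilinear Dirichlet forms are sometimes defined without the flow, by asking
that the projections onto $\{(f,g):f\le g\}$ and $\{(f,g):|f-g|\le\alpha\}$ do
not increase $F$ \cite[Definition 3.1]{CG}. The proof is then shorter. For
these sets $F(z)\le F(y)$ holds by assumption, so the minimiser argument shows
that $J_\lambda$ satisfies \eqref{eq:markov}. Hence \eqref{eq:onesided} holds
with $J_\lambda$ in place of $T_t$, and the lemma follows as above.
\end{rem}

\section{The normal contraction property}\label{sec:contraction}
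\subsection{Differentiation along truncations}
\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Write $A=\nabla\G$, which is odd because $\G$ is symmetric. Fix $f\in\Ltwo$ and
$\phi\in\Phi$, and for $s>0$ set
\[
f_s=(-s)\vee f\wedge s,\qquad g_s=\phi\circ f_s.
\]
We will show that $\G(f_s)-\G(g_s)$ is non-decreasing in $s$.

For either choice of sign, $\psi=\id\mp\phi$ is non-decreasing and vanishes at
$0$. Therefore $f_s\mp g_s=\psi\circ f_s$ is at most $\psi(s)\ge0$, with
equality on $\{f>s\}$. By \eqref{eq:MP} with $(u,v)=(f_s,\pm g_s)$, we get
$Af_s\ge\pm Ag_s$ on $\{f>s\}$. Likewise, $\pm g_s-f_s$ is at most
$-\psi(-s)\ge0$, with equality on $\{f<-s\}$, so $\pm Ag_s\ge Af_s$ there.
Together, these bounds read
\begin{equation}\label{eq:key}
|Ag_s|\le\sgn(f)\,Af_s\qquad\text{on }\{|f|>s\}.
\end{equation}

Next, the set $\{|f|>s\}$ has finite measure, and
\[
|g_t-g_s|\le|f_t-f_s|\le(t-s)\one_{\{|f|>s\}},\qquad 0<s<t.
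\]
Since $\G$ is Lipschitz on bounded sets, $\G(f_s)$ and $\G(g_s)$ are locally
Lipschitz in $s\in(0,\infty)$. For almost every $s$, the function $\phi$ is
differentiable at $s$ and $-s$. For such $s$, dominated convergence gives the
right derivatives in $\Ltwo$
\[
\dot f_s=\sgn(f)\one_{\{|f|>s\}},\qquad
\dot g_s=\phi'(s)\one_{\{f>s\}}-\phi'(-s)\one_{\{f<-s\}}.
\]
By the chain rule, $|\phi'|\le1$ and \eqref{eq:key}, for almost every $s>0$,
\[
\frac{\dd}{\dd s}\G(g_s)=\langle Ag_s,\dot g_s\rangle
\le\int_{\{|f|>s\}}|Ag_s|\,\dd m
\le\langle Af_s,\dot f_s\rangle=\frac{\dd}{\dd s}\G(f_s).
\]
So $\G(f_s)-\G(g_s)$ is non-decreasing. As $|g_s|\le|f_s|\le|f|$, dominated
convergence and the continuity of $\G$ show that this difference tends to $0$
when $s\downarrow0$ and to $\G(f)-\G(\phi\circ f)$ when $s\to\infty$. The
latter is therefore non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
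Necessity is the case $\phi=-\id$. Conversely, applying the hypothesis to $f$
and $-f$ shows that $\E$ is symmetric, and then so is $\E_\lambda$ by
\eqref{eq:moreau}. Lemma~\ref{lem:MP} and Proposition~\ref{prop:smooth} give
$\E_\lambda(\phi\circ f)\le\E_\lambda(f)$ for all $\phi\in\Phi$ and
$f\in\Ltwo$. Let $\lambda\downarrow0$ and use \eqref{eq:yosida}.
\end{proof}

\subsection{Non-symmetric forms}
With Puchert's symmetrisation \cite{Pu}, the same two statements prove the
inequality from which the second route starts.

\begin{cor}[\cite{BP,Cl,Pu}]
Every non-bilinear Dirichlet form satisfies \eqref{eq:Pu} and, equivalently,
\eqref{eq:BP}.
\end{cor}
\begin{proof}
Fix $h\in\Ltwo$ and write $A=\nabla\E_\lambda$. The functional
$\G(u)=\E_\lambda(h+u)+\E_\lambda(h-u)$ is symmetric, and
\[
\nabla\G(u)-\nabla\G(v)=\big[A(h+u)-A(h+v)\big]+\big[A(h-v)-A(h-u)\big].
\]
In each bracket the arguments differ by $u-v$. So $\nabla\G$ is Lipschitz and,
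by Lemma~\ref{lem:MP}, satisfies \eqref{eq:MP}. Apply
Proposition~\ref{prop:smooth} and let $\lambda\downarrow0$.
\end{proof}

In particular, the two families of inequalities in \cite[Theorem 1.3]{BH}, from
which the first route starts, come out as consequences. They are \eqref{eq:Pu}
for $\phi(x)=|x|$ and for $\phi(x)=((-\alpha)\vee2x\wedge\alpha)-x$.

\section{Future directions}\label{sec:future}
Two features delimit the method. The Hilbert structure matters mainly in
Lemma~\ref{lem:MP}, so an extension to other function lattices, a direction
raised in \cite{BDS}, would chiefly require a regularisation whose gradient
satisfies \eqref{eq:MP}. The order of the real line, by contrast, is what makes
$f_s-g_s$ and $f_s+g_s$ maximal on a common set. The argument therefore does
not cover contractions of several functions at once, such as those studied for
$p$-energy forms in \cite{KS}. It would be interesting to find a maximum
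principle suited to them.

\begin{thebibliography}{99}
\bibitem{Ba} L.~Barth\'elemy, \emph{Invariance d'un convexe ferm\'e par un
semi-groupe associ\'e \`a une forme non-lin\'eaire}, Abstr. Appl. Anal., 1
(1996), pp.~237--262.

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, \emph{Completely accretive
operators}, in Semigroup Theory and Evolution Equations (Delft, 1989), Lecture
Notes in Pure and Appl. Math. 135, Dekker, New York, 1991, pp.~41--75.

\bibitem{BP} P.~B\'enilan and C.~Picard, \emph{Quelques aspects non lin\'eaires
du principe du maximum}, in S\'eminaire de Th\'eorie du Potentiel, No.~4,
Lecture Notes in Math. 713, Springer, Berlin, 1979, pp.~1--37.

\bibitem{BD} A.~Beurling and J.~Deny, \emph{Dirichlet spaces}, Proc. Nat. Acad.
Sci. U.S.A., 45 (1959), pp.~208--215.

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

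\bibitem{BDS} G.~Brigati and L.~Dello Schiavo, \emph{Non-linear Dirichlet
functionals: Markovianity, locality, invariance}, arXiv:2510.02942, 2025.

\bibitem{BH} G.~Brigati and I.~Hartarsky, \emph{The normal contraction property
for non-bilinear Dirichlet forms}, Potential Anal., 60 (2024), pp.~473--488;
arXiv:2205.02928.

\bibitem{CG} F.~Cipriani and G.~Grillo, \emph{Nonlinear Markov semigroups,
nonlinear Dirichlet forms and applications to minimal surfaces}, J. Reine
Angew. Math., 562 (2003), pp.~201--235.

\bibitem{Cl} B.~Claus, \emph{Non-linear Dirichlet forms}, PhD thesis,
Technische Universit\"at Dresden, 2021.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{KS} N.~Kajino and R.~Shimizu, \emph{Contraction properties and
differentiability of $p$-energy forms with applications to nonlinear potential
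theory on self-similar sets}, arXiv:2404.13668, 2024.

\bibitem{MR} Z.-M. Ma and M.~R\"ockner, \emph{Introduction to the theory of
(non-symmetric) Dirichlet forms}, Springer, Berlin, 1992.

\bibitem{Pu} S.~Puchert, \emph{Nonlinear Beurling--Deny criteria},
arXiv:2502.03691, 2025.
\end{thebibliography}
\end{document}
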